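\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Pretty good fractional revival on arbitrary subsets\\ of paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all sets of vertices, of any size, that exhibit pretty good fractional revival in a path or in a cycle. This extends the work of Chan, Drazen, Eisenberg, Kempton and Lippner on sets of two vertices. Already for two vertices, our result gives infinite families of paths with pretty good fractional revival between symmetric vertices but no pretty good state transfer. The main tool is a description of all the ways in which a polynomial in the adjacency matrix of a path can be block diagonal. We derive it from the classification of Schur rings over cyclic groups.
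\end{abstract}

\section{Introduction}

A single excitation in a network of qubits evolves according to the \emph{quantum walk}
\[
U(t)=\ee^{\ii tA},
\]
where $A$ is the adjacency matrix of the network \cite{Bose}. Exact transfer of a state from one vertex to another is rare, so it is common to ask only for \emph{pretty good state transfer} (PGST), in which an off-diagonal entry of $U(t)$ comes arbitrarily close to modulus one. The paths with PGST were found in \cite{GKSS,CGvB,vB}, and the cycles in \cite{PB}.

In \emph{fractional revival}, a state that starts on a set $K$ of vertices is found on $K$ again at a later time, now as a different superposition. This was studied for $|K|=2$ in \cite{CCTVZ} and for general $K$ in \cite{Fund}. Its approximate form, \emph{pretty good fractional revival} (PGFR), was introduced by Chan, Drazen, Eisenberg, Kempton and Lippner \cite{CDEKL}, whose main theorems concern pairs of vertices in paths and cycles. Pairs have since been studied for the Laplacian walk on paths \cite{Lap} and for certain Cayley graphs \cite{WWL}. Drazen, Kempton and Lippner \cite{DKL} defined PGFR on sets of any size, gave a spectral criterion for it, and constructed examples by diagonal perturbation. To our knowledge, the sets with PGFR in unweighted paths and cycles have not been classified beyond size two.

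In this paper we classify them for all sizes. Label the vertices of the path $P_n$ by $V=\{1,\dots,n\}$ and put $N=n+1$. For $d\mid N$ and $h\mid 2d$, call $K\subseteq V$ \emph{$(h,d)$-periodic} if
\[
x\in K\iff y\in K\qquad\text{whenever } x,y\in V,\quad d\nmid x,\quad d\nmid y,\quad x\equiv\pm y \pmod h .
\]
No condition is placed on the multiples of $d$.

\begin{theorem}\label{thm:main}
Let $r$ be the product of the odd primes dividing $N=n+1$. There is PGFR on a set $K$ of vertices of $P_n$ if and only if, for some divisor $d$ of $N$, the set $K$ contains a vertex not divisible by $d$ and one of the following holds. Here $p,q$ are primes and $s\geq0$.
\begin{enumerate}
\item[(i)] $r\mid d$, and $K$ is $(p^s,d)$-periodic, where $p^s\mid 2d$ and $2d\geq 5p^s$.
\item[(ii)] $r\mid d$, $d\in\{p^s,p^sq\}$ with $p\neq q$ odd and $s\geq1$, and $K$ is both $(d,d)$-periodic and $(p^s,p^s)$-periodic.
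\item[(iii)] $r\mid d$, $d\neq N$, $d\in\{2^s,2^sq\}$ with $q$ odd, and $K$ is both $(2d,d)$-periodic and $(2^{s+1},2^s)$-periodic.
\item[(iv)] $d=2^s$, $N=2^sq$ with $q$ odd, and $K$ is $(2d,d)$-periodic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pairs}
There is PGFR between vertices $a<b$ of $P_n$ if and only if one of the following holds, where $p,q$ denote distinct odd primes.
\begin{itemize}
\item (symmetric vertices) $a+b=N$, and either $N$ is a prime power, or $N=2^sq$ with $s\geq1$ and $2^{s-1}\mid a$, or $N=p^sq$ with $s\geq1$ and $p^s\mid a$.
\item (asymmetric vertices) $N=5\cdot2^s$ with $s\geq0$, and $(a,b)$ is $(2^s,3\cdot2^s)$ or $(2\cdot2^s,4\cdot2^s)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:cycles}
Let $K$ be a nonempty proper subset of the vertex set $\Z_n$ of the cycle $C_n$. There is PGFR on $K$ if and only if $K+h=K$ for some prime power $h$ with $h\mid n$ and $h<n$.
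\end{theorem}

For $|K|=2$, Theorem \ref{thm:cycles} is \cite[Theorem 1.2]{CDEKL}. The asymmetric pairs in Theorem \ref{thm:pairs} are also due to \cite{CDEKL}. For symmetric pairs, Theorems 1.1 and 3.1 of \cite{CDEKL} assert that PGFR occurs only where PGST does.\footnote{All comparisons and statement numbers refer to the arXiv text of \cite{CDEKL}. We have not checked whether the journal version differs on this point.} Theorem \ref{thm:pairs} corrects this by adding the families $N=p^s$ with $p$ odd and $s\geq2$, and $N=p^sq$. The smallest new example is $P_8$, which we check directly in Section \ref{sec:pairs}. There we also find all limiting transfer probabilities between two vertices.

As in \cite{CDEKL,DKL}, the problem splits into an eigenvector condition and an eigenvalue condition. For two vertices, the first was settled in \cite{CDEKL} by counting walks. For general $K$ we proceed differently. We show that the diagonal blocks of any polynomial in $A$ give rise to a Schur ring over $\Z_{2N}$, and apply the theorem of Leung and Man \cite{LM1,LM2}. This yields all polynomials in $A$ that preserve a given set (Corollary \ref{cor:commutant}). The eigenvalue condition is then decided by Kronecker's theorem and computations in cyclotomic rings.

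\section{Pretty good fractional revival}

Let $A$ be the adjacency matrix of a connected graph. A \emph{limit matrix} is an element of the closure of $\{U(t):t>0\}$. For a set $K$ of vertices, let $\1_K$ be its indicator function and $D_K=\diag(\1_K)$.

\begin{definition}[\cite{DKL}]
There is \emph{pretty good fractional revival} on $K$ if some limit matrix commutes with $D_K$ and its $K\times K$ block is not a scalar matrix.
\end{definition}

If such a block is diagonal, then it is scalar, because each diagonal entry equals the eigenvalue of the limit matrix on the Perron vector. So for $|K|=2$ this agrees with the definition in \cite{CDEKL}.

\subsection{A spectral characterization}

We use Kronecker's theorem in the following form (compare \cite[Lemma 2.3]{CDEKL}).

\begin{lemma}[Kronecker]\label{lem:kron}
Let $A=\sum_j\lambda_jE_j$ be the spectral decomposition. The limit matrices are exactly the matrices $\sum_j\ee^{2\pi\ii\chi(\lambda_j)}E_j$, where $\chi$ is a homomorphism to $\R/\Z$ from the additive group generated by the eigenvalues.
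\end{lemma}

Since $\R/\Z$ is divisible, $\chi$ extends to any larger additive subgroup of $\C$. The eigenvalues of paths and cycles have the form $\lambda_j=\omega^j+\omega^{-j}$ with $\omega=\ee^{2\pi\ii/L}$, where $L=2N$ for $P_n$ and $L=n$ for $C_n$. A \emph{phase} on $\Z_L$ is a function $\theta_j=\chi(\lambda_j)$, where $\chi:\Z[\omega]\to\R/\Z$ is additive. Phases are even functions. For every prime $p\mid L$ they satisfy
\begin{equation}\label{eq:polygon}
\sum_{i=0}^{p-1}\theta_{j+iL/p}=0\qquad(j\in\Z_L),
\end{equation}
since the $p$th roots of unity sum to zero. Relations of this kind are the obstructions used in \cite{vB,PB,CDEKL}. The next lemma supplies periodic phases.

\begin{lemma}\label{lem:periodic}
Let $L=hm$, where $h=p^s$ with $p$ prime and $s\geq 0$.
\begin{enumerate}
\item If $m\geq5$, there is a phase of period $m$ with $\theta_1\neq\theta_2$.
\item If $h>1$ and $m\geq2$, there is a phase of period $m$ with $\theta_0\neq\theta_1$.
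\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the additive group generated by the numbers
\[
\lambda_j-\lambda_{j+m}=\omega^j(1-\omega^m)(1-\omega^{-2j-m}).
\]
Characters of $\Z[\omega]/\mathcal I$ separate points. So it suffices to show, in the two cases respectively, that
\[
\lambda_1-\lambda_2=-\omega^{-2}(1-\omega)(1-\omega^3)\qquad\text{and}\qquad \lambda_0-\lambda_1=-\omega^{-1}(1-\omega)^2
\]
lie outside $\mathcal I$. If $h=1$, then $\mathcal I=0$ and there is nothing more to prove.

Let $h>1$. Take the valuation $v$ at a prime of $\Z[\omega]$ above $p$, scaled so that $v(1-\omega^m)=1$. It is standard \cite[Chapters 1 and 2]{Wash} that $v(1-\eta)=p^{-t}$ if $\eta$ has order $p^th$, and that $v(1-\eta)=0$ if the order of $\eta$ is not a power of $p$. Hence $v(1-\omega)\leq1/m$, and $v(1-\omega^3)\leq 3/m$ when $m\geq5$. Every element of $\mathcal I$ has valuation at least $1+v(1-\omega)$. In case 1 we have $v(\lambda_1-\lambda_2)\leq4/m<1$. In case 2 we have $v(\lambda_0-\lambda_1)=2v(1-\omega)<1+v(1-\omega)$.
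\end{proof}

\section{Paths}

Throughout this section $N\geq2$, $G=\Z_{2N}$ and $\omega=\ee^{\pi\ii/N}$. For $e\mid 2N$ we write $e\Z$ for the subgroup of $G$ generated by $e$. The matrix
\[
S(x,j)=\sqrt{2/N}\,\sin(\pi xj/N)\qquad(x,j\in V)
\]
is symmetric and orthogonal, and its $j$th column is an eigenvector of $P_n$ with eigenvalue $\lambda_j$. So the polynomials in $A$ are the matrices
\[
B_f=S\diag(f)S,\qquad f:V\to\C .
\]
By Lemma \ref{lem:kron}, the limit matrices are the $B_\mu$ with $\mu=\ee^{2\pi\ii\theta}$ and $\theta$ a phase on $G$. We first determine when $B_f$ commutes with $D_K$, and then which of these matrices are limit matrices.

\subsection{Decomposability}

The \emph{components} of $f$ are the connected components of the graph on $V$ in which $x$ and $y$ are adjacent when $B_f(x,y)\neq0$. The components of $\1_K$ are the classes of the minimal commuting partition of \cite{Fund}. Conjugation by $S$ gives the following symmetry.

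\begin{lemma}\label{lem:dual}
For $f,k:V\to\C$ the following are equivalent: $B_f$ commutes with $\diag(k)$; $k$ is constant on each component of $f$; $f$ is constant on each component of $k$.
\end{lemma}

Extend $f$ to an even function on $G$, with arbitrary values at $0$ and $N$, and let
\[
g(z)=\widehat f(z)=\frac1{2N}\sum_{j\in G}f(j)\omega^{jz}.
\]
Then $g$ is even, every even function on $G$ arises in this way, and
\begin{equation}\label{eq:TH}
B_f(x,y)=g(x-y)-g(x+y).
\end{equation}
Changing $f(0)$ and $f(N)$ adds to $g$ a \emph{parity function}, that is, a function depending only on the parity of $z$.

Say that $x,y\in G$ are \emph{linked} if $g(x+y)\neq g(x-y)$. The \emph{blocks} of $g$ are the classes of the equivalence relation on $G$ generated by links and by $x\mapsto-x$. By \eqref{eq:TH}, they are $\{0\}$, $\{N\}$, and the sets $C\cup-C$ for the components $C$ of $f$. Translation by $N$ permutes the blocks.

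For $m\mid2N$, say that $g$ is \emph{concentrated on} $m\Z$ if it agrees with a parity function outside $m\Z$. We call $f$ \emph{$(h,d)$-periodic} if its level sets are. By Fourier inversion, if $g$ is concentrated on $m\Z$, then $f$ is $(2N/m,N)$-periodic.

\begin{lemma}\label{lem:sub}
Let $g=\widehat f$.
\begin{enumerate}
\item If $e\mid N$ and $e\Z$ is a union of blocks, then $g(z+2e)=g(z)$ for all $z\notin e\Z$, and $f$ is $(2N/e,N/e)$-periodic.
\item If the block of $1$ contains only odd elements, then $g$ is constant on the odd elements, and $f$ is $(N,N)$-periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, $z+e$ is not linked to $e$, which is the first assertion. So $g$ is the sum of a function supported on $e\Z$ and a function of period $2e$. Hence $f$ is the sum of a function of period $2N/e$ and a function supported on $(N/e)\Z$. In part 2, no even $y$ is linked to $1$, so $g(y+1)=g(y-1)$. Thus $g$ is concentrated on $2\Z$.
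\end{proof}

For $d\mid N$ and $h\mid 2d$, call an even function on $G$ \emph{$(h,d)$-basic} if it is supported on $(N/d)\Z$ and has period $2N/h$. Constant functions are $(2N,N)$-basic, and every set is $(2N,N)$-periodic.

\begin{lemma}\label{lem:basic}
If $f$ is $(h,d)$-basic and $K$ is $(h,d)$-periodic, then $B_f$ commutes with $D_K$.
\end{lemma}

\begin{proof}
The function $\widehat f$ has period $2d$ and is supported on $h\Z$. By \eqref{eq:TH}, $B_f(x,y)=0$ unless $d\nmid x$, $d\nmid y$ and $x\equiv\pm y\pmod h$.
\end{proof}

A partition of a finite abelian group is a \emph{Schur partition} if $\{0\}$ is a class, negation permutes the classes, and the functions constant on classes are closed under convolution. We call a subgroup \emph{saturated} if it is a union of classes.

\begin{theorem}[Leung and Man \cite{LM1,LM2}; see also \cite{Mis}]\label{thm:LM}
Every Schur partition of a nontrivial finite cyclic group $\Gamma$ is of one of the following types.
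\begin{enumerate}
\item[(S1)] The classes are $\{0\}$ and $\Gamma\setminus\{0\}$.
\item[(S2)] The classes are the orbits of a group of automorphisms of $\Gamma$.
\item[(S3)] $\Gamma=L_1\oplus L_2$ for nonzero saturated subgroups $L_1,L_2$, and each class is the sum of a class in $L_1$ and a class in $L_2$.
\item[(S4)] There are saturated subgroups $0\neq L_1\subseteq L_2\neq\Gamma$ such that each class outside $L_2$ is a union of cosets of $L_1$.
\end{enumerate}
\end{theorem}

In type (S2) every subgroup is saturated.

\begin{lemma}\label{lem:schur}
The blocks of $g=\widehat f$ form a Schur partition of $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dual} and \eqref{eq:TH}, an even function $k$ on $G$ is constant on blocks if and only if
\[
\widehat k(x+y)=\widehat k(x-y)\qquad\text{for all $x,y\in V$ with } f(x)\neq f(y).
\]
This condition is preserved under pointwise products of the transforms $\widehat k$, and so under convolution of the functions $k$.
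\end{proof}

We can now state the structure theorem.

\begin{theorem}\label{thm:structure}
For every $f:V\to\C$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a divisor $m\geq5$ of $2N$ such that $\{x\in V:x\equiv\pm a\pmod m\}$ is a component whenever $m\nmid 2a$, and $f$ is $(2N/m,N)$-periodic.
\item[(b)] There is a divisor $e\geq2$ of $N$ such that the vertices not divisible by $e$ form a component. In this case $f$ is $(2N/e,N/e)$-periodic.
\item[(c)] There is an odd divisor $e\geq3$ of $N$ such that the odd vertices not divisible by $e$ form a component, and so do the even ones. In this case $f$ is $(N,N)$-periodic and $(N/e,N/e)$-periodic.
\end{enumerate}
\end{theorem}

\begin{proof}
The periodicity in (b) and (c) follows from Lemma \ref{lem:sub}, using $\gcd(N,2N/e)=N/e$ for odd $e$. It remains to find the blocks of $g=\widehat f$.

\begin{claim}\label{cl:conc}
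Suppose $g$ is concentrated on $m\Z$ for some $m\geq3$, and take $m$ maximal. Then (a) holds if $m\geq5$, and (b) holds if $m\in\{3,4\}$.
\end{claim}

\begin{proof}
Subtracting a parity function does not change the links, so we may assume that the support of $g$ generates $m\Z$. Let $2x\notin m\Z$. If $x$ is linked to $y$, then $y\equiv\pm x\pmod m$. If $g(u)\neq0$, then $g(2x+u)=0$, so $x$ is linked to $x+u$. Hence the block of $x$ is $\pm x+m\Z$. For $m=3$ and $m=4$ this is (b), with $e=3$ and $e=2$ respectively.
\end{proof}

From now on assume that
\begin{equation}\label{eq:notconc}
\text{$g$ is not concentrated on $m\Z$ for any $m\geq3$.}
\end{equation}
We show by induction on $N$ that (b) or (c) holds.

\begin{claim}\label{cl:lift}
If $d\Z$ is saturated for some $d\mid N$ with $3\leq d<N$, then (b) or (c) holds.
\end{claim}

\begin{proof}
Let $\bar g$ be the function on $\Z_{2d}$ obtained by averaging $g$ over the cosets of $2d\Z$. By Lemma \ref{lem:sub}, $g(z)=\bar g(z)$ for $z\notin d\Z$. If $\bar g$ is concentrated on $m\Z$ with $m\geq3$, then $g$ is concentrated on $\gcd(m,d)\Z$. Since $m\mid 2d$, assumption \eqref{eq:notconc} then forces $m=4$ and $4\nmid d$. So by Claim \ref{cl:conc} or by induction, $\bar g$ satisfies (b) or (c) for some $e\mid d$.

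We have $e\neq3$, since otherwise Lemma \ref{lem:sub} and the evenness of $\bar g$ show that $\bar g$ is concentrated on $3\Z$. Likewise $(e,d)\neq(2,4)$, since otherwise $\bar g$ is concentrated on $4\Z$ with $d=4$.

Let $Y$ be one of the blocks of $\bar g$ described in (b) or (c). Then $Y$ contains two elements that are not congruent up to sign modulo $d$. Indeed, in (b) take $1,2$ if $e\geq4$ and $1,3$ if $e=2$, and in (c) take $1,3$ or $2,4$. Therefore $Y$ contains a linked pair $y_0,y_1$ with $y_0\pm y_1\notin d\Z$. Every lift of $y_0$ to $G$ is linked to every lift of $y_1$, so the lifts of $y_0$ lie in a single block of $g$.

Next let $y,y'$ be any linked pair for $\bar g$, and let $x$ be a lift of $y$. The average of $g(x+x')-g(x-x')$ over the lifts $x'$ of $y'$ is $\bar g(y+y')-\bar g(y-y')\neq0$. So $x$ is linked to some lift of $y'$. Following a chain from $y$ to $y_0$, we see that the whole preimage of $Y$ lies in one block of $g$.

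Finally, if $x\in e\Z$ and $x'\notin e\Z$, then $x\pm x'\notin d\Z$. Hence $g(x\pm x')=\bar g(x\pm x')$, and $x$ is not linked to $x'$. So $G\setminus e\Z$ is a union of blocks, and (b) or (c) follows.
\end{proof}

We may thus assume that the only saturated subgroups containing $N$ are $G$, $N\Z$, and possibly $2\Z$ when $N$ is even. Let $X$ be the block of $1$.

\begin{claim}\label{cl:quot}
Either $X\cup(X+N)=G\setminus N\Z$, or $N$ is even and $X\cup(X+N)=G\setminus2\Z$.
\end{claim}

\begin{proof}
The images of the blocks in $\Z_N=G/N\Z$ form a Schur partition, because the functions of period $N$ that are constant on blocks are closed under convolution. Its only possible nonzero proper saturated subgroup is $2\Z_N$, with $N$ even. So (S3) cannot occur, and (S1) and (S4) give the claim at once. In type (S2), $N$ is a prime or $4$. For $N\in\{2,4\}$ the image of $X$ is $\{\pm1\}$, as required.

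It remains to consider an odd prime $N=p$. The nonzero classes are then the cosets of a subgroup $\Sigma\ni-1$ of $\Z_p^*$, and we must show that $\Sigma=\Z_p^*$. Suppose not. Fix $u\in G\setminus N\Z$. For each $t\in\Z_p^*\setminus\Sigma$, choose $x,y\in G$ with $x+y=u$ and $x\equiv ty\pmod p$. Then $x$ and $y$ lie in different blocks, so $g(x-y)=g(u)$. The element $x-y$ has the parity of $u$, and
\[
x-y\equiv u\,\frac{t-1}{t+1}\pmod p .
\]
As $t$ varies, these residues are distinct, and none is $0$ or $\pm u$. Thus $g$ takes the value $g(u)$ on at least $p+1-|\Sigma|>(p-1)/2$ of the $p-1$ elements of $G\setminus N\Z$ with the parity of $u$. This holds for every $u$, so $g$ is concentrated on $N\Z$, contrary to \eqref{eq:notconc}.
\end{proof}

If $X+N=X$, then Claim \ref{cl:quot} gives (b). So suppose $X+N\neq X$, and apply Theorem \ref{thm:LM} to $G$ itself. Type (S1) is impossible because $\{N\}$ is a block.

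In type (S4) we have $X+L_1=X$, so $N\notin L_1$. The saturated subgroup $L_1\cup(L_1+N)$ is $G$ or $2\Z$. Hence $L_1=2\Z$ with $N$ odd, or $L_1=4\Z$ with $N$ even. In both cases $X\supseteq\pm1+L_1$ contains every odd element. For odd $N$ this contradicts $N\notin X$, and for even $N$ it contradicts $X+N\neq X$.

In type (S3), one summand contains $N$ and has odd index greater than $1$, so it is $N\Z$. Then $N$ is odd and the other summand is $2\Z$. In type (S2), $N$ is a prime or $4$. So in both types $2\Z$ is saturated, and $N$ is odd or $N\in\{2,4\}$. If $N\in\{2,4\}$, then $g$ is concentrated on $4\Z$ by Lemma \ref{lem:sub}, contrary to \eqref{eq:notconc}. If $N$ is odd, then $X$ consists of odd elements and $X+N$ of even ones, and Claim \ref{cl:quot} gives (c) with $e=N$.
\end{proof}

It follows that Lemma \ref{lem:basic} accounts for every block decomposition.

\begin{corollary}\label{cor:commutant}
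The matrix $B_f$ commutes with $D_K$ if and only if $f$ agrees on $V$ with a sum of functions, each of which is $(h,d)$-basic for some pair $(h,d)$ such that $K$ is $(h,d)$-periodic.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:dual} and \ref{lem:basic}, it suffices to write the indicator of each component of $\1_K$ as such a sum. We use induction on $N$ and apply Theorem \ref{thm:structure} to $\1_K$. In case (a) put $e=m/\gcd(m,2)$. In all cases the listed components cover the vertices not divisible by $e$, so $K$ is $(2d,d)$-periodic for $d=N/e$, by Lemma \ref{lem:sub}.

The indicator of a listed component is $(2N/m,N)$-basic in case (a). It is $1-\1_{e\Z}$ in case (b), and $\1_{e\Z}$ is $(2d,d)$-basic. In case (c) it is the difference of an $(N,N)$-basic function and a $(d,d)$-basic function.

If $d\geq2$, let $\bar K=K\cap\{1,\dots,d-1\}$, viewed in $P_{d-1}$. Periodicity gives $B_{\1_K}(ei,ej)=B_{\1_{\bar K}}(i,j)$. So the remaining components are those of $\1_{\bar K}$, multiplied by $e$. The map $j\mapsto ej$ carries $(h,d')$-basic functions on $\Z_{2d}$ to $(h,d')$-basic functions on $G$, and $K$ is $(h,d')$-periodic whenever $\bar K$ is. Induction finishes the proof.
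\end{proof}

\subsection{Eigenvalue condition}

We need one obstruction and two constructions. The first construction rests on the same linear independence as the theorem of Lenstra \cite{Len} used in \cite{CDEKL}.

\begin{lemma}\label{lem:torsion}
Let $e\geq2$ divide $N$. Let $J$ be $G\setminus e\Z$ or, if $e$ is odd, the set of its odd elements or the set of its even elements. Suppose a phase takes a constant value $c$ on $J$.
\begin{enumerate}
\item If $J=G\setminus e\Z$ or $N$ is even, then $2c=0$.
\item For each odd prime $p\mid N$ we have $pc=0$, unless $e=p$ and $p^2\nmid N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=1$ if $1\in J$, and $j=2$ otherwise. In part 1 we have $j+N\in J$. In part 2, outside the stated exception, $\gcd(e,2N/p)$ exceeds $1$ and does not divide $j$. Since $2N/p$ is even, it follows that $j+(2N/p)\Z\subseteq J$. Now apply \eqref{eq:polygon}.
\end{proof}

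\begin{lemma}\label{lem:extend}
Suppose $r\mid d\mid N$ and $M=N/d$. If $\bar\theta$ is a phase on $\Z_{2d}$, then its \emph{extension by zero}, given by $\theta_{Mj}=\bar\theta_j$ and $\theta=0$ outside $M\Z$, is a phase on $G$.
\end{lemma}

\begin{proof}
The numbers $2N$ and $2d$ have the same prime factors, so $[\Q(\omega):\Q(\omega^M)]=M$. Hence $\Z[\omega]=\bigoplus_{i=0}^{M-1}\omega^i\Z[\omega^M]$. Compose the character defining $\bar\theta$ with the projection onto the summand $i=0$.
\end{proof}

\begin{lemma}\label{lem:explicit}
The following functions are phases on $\Z_{2d}$. Here $p,q$ are distinct odd primes.
\begin{enumerate}
\item For $d=p^s$ with $s\geq1$: $\theta_j=2(-1)^j/p$.
\item For $d=p^sq$ with $s\geq1$: $\theta_j=-2(-1)^j/p$ if $q\nmid j$, and $\theta_j=2(q-1)(-1)^j/p$ if $q\mid j$.
\item For $d=2^sq$ with $s\geq0$: $\theta_j=1/2$ if $q\nmid j$, and $\theta_j=0$ if $q\mid j$.
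\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ee^{\pi\ii/d}=\alpha\eta$. In part 1 take $\eta=1$. In parts 2 and 3 take $\eta$ of order $q$ and $\alpha$ of order $2d/q$. Then $\Z[\alpha\eta]=\Z[\alpha]\otimes\Z[\eta]$.

In parts 1 and 2 there is a ring homomorphism $\psi_1:\Z[\alpha]\to\Z_p$ with $\psi_1(\alpha)=-1$, because $\Phi_{2p^s}(-1)=p$. Let $\psi_2:\Z[\eta]\to\Z$ be the field trace, and take $\chi=(\psi_1\otimes\psi_2)/p$.

In part 3 there is a ring homomorphism $\psi_1:\Z[\alpha]\to\Z_2$ with $\psi_1(\alpha)=1$. Define an additive map $\psi_2:\Z[\eta]\to\Z$ on the basis $\eta,\dots,\eta^{q-1}$ by $\psi_2(\eta^b)=1$ for $b<q/2$ and $\psi_2(\eta^b)=0$ for $b>q/2$. Take $\chi=(\psi_1\otimes\psi_2)/2$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}, sufficiency.}
Put $M=N/d$. Say that $j\in V$ is in the \emph{support} of $K$ if $N\nmid jx$ for some $x\in K$, so that the $j$th eigenvector does not vanish on $K$. The support contains $1$, $M$ and $N-M$. It suffices to find a phase $\theta$ that is not constant on the support, such that $B_\mu$ commutes with $D_K$ for $\mu=\ee^{2\pi\ii\theta}$. In each case commutation will follow from Lemma \ref{lem:basic}.

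(i) Let $h=p^s$. By Lemma \ref{lem:periodic}, there is a phase $\bar\theta$ on $\Z_{2d}$ of period $2d/h$ with $\bar\theta_1\neq\bar\theta_2$. Extend it by zero. Then $\mu-1$ is $(h,d)$-basic and $\theta_M\neq\theta_{2M}$. To see that $2M$ is in the support, take $x\in K$ with $d\nmid x$. If $d\nmid 2x$, we are done. Otherwise periodicity gives $d/2\in K$, and then $d/2+h\in K$. Since $0<h<d/2$, we have $d\nmid2(d/2+h)$.

(ii) Extend by zero the phase in part 1 or part 2 of Lemma \ref{lem:explicit}. Then $\mu-1$ is the sum of a $(d,d)$-basic function and a $(p^s,p^s)$-basic function. Also $\theta_M=-\theta_{N-M}$ has odd order $p$, so $\theta_M\neq\theta_{N-M}$.

(iii) If $d=2^sq$, extend by zero the phase in part 3 of Lemma \ref{lem:explicit}. Then $\mu=1-2\cdot\1_{M\Z}+2\cdot\1_{qM\Z}$, and the two indicators are $(2d,d)$-basic and $(2^{s+1},2^s)$-basic respectively. If $d=2^s$, then $N$ is a power of $2$ and $M\mid N/2$. Here $\lambda_1,\dots,\lambda_{N/2-1}$ are linearly independent over $\Q$, while $\lambda_{N/2}=0$ and $\lambda_{N-j}=-\lambda_j$. So there is a phase with $\mu=-1+2\cdot\1_{M\Z}$ on $V$. In both cases $M>1$ and $\theta_1\neq\theta_M$.

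(iv) Here $M=q$. Part 3 of Lemma \ref{lem:explicit}, applied on $\Z_{2N}$, gives $\mu=-1+2\cdot\1_{M\Z}$, and $\theta_1\neq\theta_M$. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}, necessity.}
Let $\theta$ be a phase such that $B_\mu$ commutes with $D_K$ and is not scalar on $K$, where $\mu=\ee^{2\pi\ii\theta}$. Put $c=\theta_1$. Let $M$ be the greatest common divisor of $N$ and all $j\in V$ with $\theta_j\neq c$, and let $d=N/M\geq2$. Then $\bar\theta_j=\theta_{Mj}$ is a phase on $\Z_{2d}$. Let $\bar K=K\cap\{1,\dots,d-1\}$, viewed in $P_{d-1}$.

\begin{claim}\label{cl:fold}
The set $K$ is $(2d,d)$-periodic and contains a vertex not divisible by $d$. The phase $\bar\theta$ is constant on each component of $\1_{\bar K}$.
\end{claim}

\begin{proof}
The matrix $W=B_\mu-\mu_1I$ commutes with $D_K$, and
\[
W(x,y)=\frac2N\sum_{j=1}^{d-1}(\mu_{Mj}-\mu_1)\sin\frac{\pi jx}{d}\sin\frac{\pi jy}{d}.
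\]
Row $x$ of $W$ vanishes if and only if $d\mid jx$ for all $j$ with $\mu_{Mj}\neq\mu_1$. By the choice of $M$, this means $d\mid x$. As $W$ is nonzero on $K$, some vertex of $K$ is not divisible by $d$.

If $d\nmid x$ and $x'\equiv\pm x\pmod{2d}$, then rows $x$ and $x'$ are nonzero and equal up to sign. Choosing $y$ with $W(x,y)\neq0$ gives $\1_K(x)=\1_K(y)=\1_K(x')$.

Finally, the leading $(d-1)\times(d-1)$ submatrix of $W$ is $(B_{\bar\mu}-\mu_1I)/M$, where $\bar\mu=\ee^{2\pi\ii\bar\theta}$. It commutes with $D_{\bar K}$, and Lemma \ref{lem:dual} applies.
\end{proof}

In particular, if $\bar K$ is $(h,d')$-periodic for some $d'\mid d$, then so is $K$.

\begin{claim}\label{cl:reduce}
Either (iii) or (iv) holds, or else $r\mid d$ and there is no divisor $e\geq2$ of $d$ such that $\bar\theta$ vanishes outside $e\Z$.
\end{claim}

\begin{proof}
If $M=1$, then $d=N$, and by the definition of $M$ the phase $\theta$ is not even constant outside $e\Z$. Let $M>1$. Since $\theta=c$ outside $M\Z$, Lemma \ref{lem:torsion} gives $2c=0$.

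Suppose $c=1/2$. By Lemma \ref{lem:torsion}, every odd prime $q\mid N$ satisfies $M=q$ and $q^2\nmid N$. So either $N$ is a power of $2$ and (iii) holds, or $N=2^sq$ with $d=2^s$ and (iv) holds.

Suppose $c=0$. If an odd prime $p$ divides $N$ but not $d$, then $M\nmid 2Ni/p$ for $0<i<p$. For $j\in M\Z$, relation \eqref{eq:polygon} then reads $\theta_j=0$. So $\theta=0$, which is impossible. Hence $r\mid d$. If $\bar\theta$ vanished outside $e\Z$, then $\theta=c$ outside $Me\Z$, contrary to the definition of $M$.
\end{proof}

Assume the second alternative of Claim \ref{cl:reduce}, and apply Theorem \ref{thm:structure} to $\1_{\bar K}$ on $P_{d-1}$.

\emph{Case (a).} The set $K$ is $(h,d)$-periodic with $h=2d/m$ and $m\geq5$. Put $e=m/\gcd(m,2)$. For $j\notin e\Z$, the phase $\bar\theta$ is constant on $j+m\Z$. If $p$ is a prime dividing $h$, then $m\mid 2d/p$, so \eqref{eq:polygon} gives $p\bar\theta_j=0$. If $h$ had two distinct prime factors, $\bar\theta$ would vanish outside $e\Z$. So $h=p^s$ with $s\geq0$, and (i) holds.

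\emph{Case (b).} The phase $\bar\theta$ is a constant $c'\neq0$ outside $e\Z$. This is impossible when $M=1$, so $d\neq N$. By Lemma \ref{lem:torsion}, $c'=1/2$, and either $d=2^s$, or $d=2^sq$ and $e=q$ for an odd prime $q$. In the second case $K$ is $(2d/e,d/e)$-periodic, that is, $(2^{s+1},2^s)$-periodic. In both cases (iii) holds.

\emph{Case (c).} The set $K$ is $(d,d)$-periodic and $(d/e,d/e)$-periodic. Outside $e\Z$, the phase $\bar\theta$ takes a value $c'$ on odd elements and a value $c''$ on even elements, and these are not both zero.

Suppose $d$ is odd. Then \eqref{eq:polygon} with $p=2$ gives $c''=-c'$, so $c'\neq0$. At most one prime annihilates $c'$. By Lemma \ref{lem:torsion}, either $d=p^s$, or $d=p^sq$ and $e=q$. So (ii) holds.

Suppose $d$ is even. By Lemma \ref{lem:torsion}, one of $c',c''$ equals $1/2$, and hence $d=2^sq$ with $s\geq1$ and $e=q$. We show that (iii) holds for $d'=d/2=2^{s-1}q$. Clearly $r\mid d'$ and $d'\neq N$. Since $K$ is $(d,d)$-periodic and $(2^s,2^s)$-periodic, it is $(2d',d')$-periodic and $(2^s,2^{s-1})$-periodic. Take $x\in K$ with $d\nmid x$. If $d'\mid x$, then $x\equiv2^{s-1}\pmod{2^s}$, so $2^{s-1}\in K$. Either way, $K$ contains a vertex not divisible by $d'$. \qed

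\subsection{Pairs of vertices}\label{sec:pairs}

\noindent\emph{Proof of Theorem \ref{thm:pairs}.}
Each listed pair satisfies Theorem \ref{thm:main}. For symmetric pairs use (ii) with $d=N$ if $N$ is odd, and (iii) with $d=N/2$ if $N$ is even. For asymmetric pairs use (i) with $d=N$ and period $2^{s+1}$.

Conversely, let $K=\{a,b\}$ satisfy Theorem \ref{thm:main}. If $K$ is $(h,d)$-periodic and $x\in K$ is not divisible by $d$, then $K$ contains the set
\[
C=\{y\in V: d\nmid y,\ y\equiv\pm x\pmod h\}.
\]
Put $M=N/d$ and $m=2d/h$. If $h\nmid2x$, then $|C|=mM$. If $h\mid2x$, then $|C|=(m-\epsilon)M/2$, where $\epsilon$ counts how many of $0$ and $d$ are congruent to $x$ modulo $h$, and $m-\epsilon$ is even.

In (i) we have $m\geq5$, so $|C|\leq2$ forces $M=1$ and $(m,\epsilon)\in\{(5,1),(6,2)\}$. If $m=5$, then $h$ is a power of $2$ and we get the asymmetric pairs. If $m=6$, then $N=3h$ and $K=\{h,2h\}$, which is one of the listed symmetric pairs.

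In (ii), taking $h=d$ gives $|C|=2M$. So $d=N$ and $a+b=N$. If $d=p^sq$ and $p^s\nmid a$, then $(p^s,p^s)$-periodicity gives $|K|\geq2q$, which is impossible.

In (iii), taking $h=2d$ gives $|C|=M$. So $N=2d$ and $a+b=N$. If $d=2^sq$ and $2^s\nmid a$, then again $|K|\geq2q$. In (iv) we have $|C|=q>2$. \qed

\begin{remark}
The case of $P_8$ can be checked with the criterion of \cite[Theorem 2.4]{CDEKL}. Suppose that $\sum\ell_j\lambda_j=0$ and $\sum\ell_j=0$ for integers $\ell_j$. The ring homomorphism $\Z[\ee^{\pi\ii/9}]\to\Z_3$ with $\ee^{\pi\ii/9}\mapsto-1$ sends $\lambda_j$ to $2(-1)^j$. It follows that $\sum_{j\text{ odd}}\ell_j$ is divisible by $3$, so it is never $\pm1$. Thus there is PGFR between the end vertices, although there is no PGST \cite{GKSS}. The relations that rule out PGST here have an odd coefficient sum, but that sum is not $\pm1$, as the proof of \cite[Theorem 3.1]{CDEKL} requires.
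\end{remark}

\begin{corollary}
Let $\{a,b\}$ be a pair in Theorem \ref{thm:pairs}. As $U$ ranges over the limit matrices commuting with $D_{\{a,b\}}$, the set of values of $|U(a,b)|^2$ is
\begin{enumerate}
\item $[0,1]$, if the pair is symmetric and $N$ is prime;
\item $\{\sin^2(2\pi k/p):k\in\Z\}$, if the pair is symmetric and $N$ is odd and composite, where $N=p^s$, or $N=p^sq$ and $p^s\mid a$;
\item $\{0,1\}$, if the pair is symmetric and $N$ is even;
\item $\{0,4/5\}$, if the pair is asymmetric.
\end{enumerate}
In particular, an equal superposition of $a$ and $b$ can be approached in this way only when $N$ is prime.
\end{corollary}

\begin{proof}
For a symmetric pair, the support consists of the $j$ not divisible by $e=N/\gcd(a,N)$. There the $j$th eigenvector restricts to a nonzero multiple of $(1,1)$ for odd $j$, and of $(1,-1)$ for even $j$. So the relevant phases are those equal to a constant $c'$ on the odd part of the support and a constant $c''$ on the even part, and $|U(a,b)|=|\sin\pi(c'-c'')|$.

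Recall that $\theta_{N-j}=-\theta_j$. For even $N$ this gives $2c'=2c''=0$, and for odd $N$ it gives $c''=-c'$. If $N$ is odd and composite, then $pc'=0$ by Lemma \ref{lem:torsion}. If $N$ is prime, then the $\lambda_j$ with odd $j\in V$ are linearly independent over $\Q$, so $c'$ is arbitrary. The possible values of $c'-c''$ form a group, which is nonzero by Theorem \ref{thm:pairs}. This proves parts 1 to 3.

For the pair $(2^s,3\cdot2^s)$, let $\tau=(1+\sqrt5)/2$. The $j$th eigenvector restricts to zero for $5\mid j$, to a nonzero multiple of $(1,\tau)$ for $j\equiv\pm1\pmod5$, and to a nonzero multiple of $(\tau,-1)$ for $j\equiv\pm2\pmod 5$. The last two classes are each preserved by $j\mapsto N-j$, so $2\theta_j=0$ on the support. A non-scalar block is therefore a reflection, whose off-diagonal entry is $\pm2\tau/(1+\tau^2)=\pm2/\sqrt5$. The other asymmetric pair is the mirror image of this one.
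\end{proof}

\section{Cycles}

For cycles the eigenvector condition is much simpler. Let $\omega=\ee^{2\pi\ii/n}$. By Lemma \ref{lem:kron}, the limit matrices of $C_n$ are the circulants
\[
U(x,y)=g(x-y),\qquad g(z)=\frac1n\sum_{j\in\Z_n}\ee^{2\pi\ii\theta_j}\omega^{jz},
\]
where $\theta$ is a phase on $\Z_n$.

\begin{lemma}\label{lem:circ}
Let $K$ be nonempty, and let the support of $g$ generate $h\Z_n$, where $h\mid n$. Then $U$ commutes with $D_K$ if and only if $K+h=K$. In that case, $U$ is scalar on $K$ if and only if $h=n$.
\end{lemma}

\begin{proof}
The connected components of the graph of nonzero entries of $U$ are the cosets of $h\Z_n$. This gives the first statement. If $h<n$, then every row of $U$ has a nonzero off-diagonal entry, while if $h=n$, then $U$ is scalar.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:cycles}.}
Suppose there is PGFR on $K$, and take $\theta$ and $h$ as in Lemma \ref{lem:circ}. Then $K+h=K$ and $h<n$. Also $h>1$, because $K$ is a nonempty proper subset. Since $g$ is supported on $h\Z_n$, the phase $\theta$ has period $n/h$. For each prime $p\mid h$, relation \eqref{eq:polygon} therefore gives $p\theta=0$. As $\theta\neq0$, there is only one such prime.

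Conversely, let $K+h=K$ for a prime power $h<n$ dividing $n$. By Lemma \ref{lem:periodic}, there is a non-constant phase of period $n/h$. The corresponding function $g$ is supported on $h\Z_n$ but not on $\{0\}$. By Lemma \ref{lem:circ}, there is PGFR on $K$. \qed

\end{document}
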